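\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\E}{\mathscr{E}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}

\title{Sharp and global error bounds for the K\"ahler-Einstein metric\\ on the third Del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buttsworth, Hadden, Heyes, Platt and Wiseman recently gave an explicit approximation to the K\"ahler-Einstein metric on $\mathbb{CP}^2\#3\overline{\mathbb{CP}^2}$, with a certified $H^5$-error of at most $1.72\times10^{-18}$ in the K\"ahler potential. We determine this error in terms of the residual to within $10^{-28}$, and so lower the bound to $3.37\times10^{-27}$. We then prove, without computer assistance, that the distance from \emph{any} $T^2\rtimes D_6$-invariant K\"ahler metric in the anticanonical class to the Einstein metric is bounded explicitly by its Ricci potential. This needs no smallness assumption, curvature bound or eigenvalue estimate. As applications, we obtain certifiable polynomial approximations which converge exponentially, and prove that the Einstein metric is not rational in the moment coordinates.
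\end{abstract}

\tableofcontents

\section{Introduction}

A Riemannian metric $g$ is \emph{Einstein} if $\Ric(g)$ is a constant multiple of $g$. Many such metrics are known only through existence theorems. A basic example lives on the toric surface $M=\mathbb{CP}^2\#3\overline{\mathbb{CP}^2}$. By Siu \cite{Siu} and Tian-Yau \cite{TY}, it has a K\"ahler metric $g_*$ with $\Ric(g_*)=g_*$. By Bando-Mabuchi \cite{BM}, exactly one such metric is invariant under $T^2\rtimes D_6$. Throughout, \emph{invariant} refers to this group.

Abreu \cite{Abreu} raised the problem of writing $g_*$ down, but no formula is known. Numerical approximations were computed in \cite{DHHKW,BD}, and more recently in \cite{KKS}. The first rigorous error bound is due to Buttsworth, Hadden, Heyes, Platt and Wiseman \cite{BHHPW}. To describe it, let $\omega\in2\pi c_1(M)$ be an invariant K\"ahler form with metric $g$ and Ricci potential $F$, so that $\Ric(\omega)=\omega+\ddb F$. Then $\omega_*=\omega+\ddb\varphi$, where $\varphi$ is the invariant solution of
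\begin{equation}\label{MA}
(\omega+\ddb\varphi)^2=e^{F-\varphi}\omega^2 .
\end{equation}
Write $\E=1-e^F$ for the residual, and $\|f\|_{H^k}=\sum_{j\le k}\|\nabla^jf\|_{L^2(M,g)}$. The authors of \cite{BHHPW} construct an explicit $g$ with $\|\E\|_{H^3}\le1.634476\times10^{-27}$. Their main theorem is that $\|\varphi\|_{H^5}\le1.7113\times10^{-18}$. Our first result replaces the factor of about $10^9$ between these numbers with the correct one, which is $2$.

\begin{theorem}\label{sharp}
For the approximate K\"ahler-Einstein metric of \cite{BHHPW},
\[
\Big|\,\|\varphi\|_{H^5}-2\|\nabla^3\E\|_{L^2}\Big|\le10^{-28}.
\]
In particular $\|\varphi\|_{H^5}\le3.37\times10^{-27}$. Moreover, $\|\varphi\|_{H^2}\le1.4\times10^{-34}$.
\end{theorem}

The estimate is two-sided, so any further gain beyond $10^{-28}$ has to come from a better bound on the residual. The proof uses the certified results of \cite{BHHPW} listed in Appendix \ref{data}, which we have not recomputed.

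The method of \cite{BHHPW} is perturbative. For each new approximation it needs a very small residual, bounds on two derivatives of the curvature, and a certified finite element eigenvalue. Our second result removes these requirements. To measure the distance between two toric metrics, we place them on the same symplectic manifold using action-angle coordinates, and set
\[
\dist(g)^2=\frac1{\operatorname{vol}(M)}\int_M(\tr_{g_*}g-4)\,dV.
\]
The integrand is non-negative. Where $g$ is close to $g_*$, it equals $\frac12|g-g_*|^2$ to leading order.

\begin{theorem}\label{global}
Let $\omega\in2\pi c_1(M)$ be any smooth invariant K\"ahler form. Normalise $F$ by $\int e^F\omega^2=\int\omega^2$, and put $\eps=\|F\|_{C^0}$ and $t=e^\eps(e^\eps-1)$. Then the following hold.
\begin{enumerate}
\item[(i)] $\dist(g)\le12\,t$.
\item[(ii)] $\|\varphi\|_{C^0}\le2\times10^5\,t$. If $t\le10^{-4}$, then $\|\varphi\|_{C^0}\le5000\,t$.
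\item[(iii)] Suppose $(1-\rho)g\le\Ric(g)\le(1+\rho)g$ with $\rho\le\frac1{10}$. Let $K\ge1$ bound the absolute value of the bisectional curvature of either $g$ or $g_*$. If $Kt\le10^{-8}$, then
\[
(1-\eta)\omega_*\le\omega\le(1+\eta)\omega_*,\qquad\eta=4\times10^5Kt+2\rho .
\]
In particular, there are absolute constants $c,C>0$ such that $\rho\le c$ implies $(1-C\rho)\omega_*\le\omega\le(1+C\rho)\omega_*$.
\end{enumerate}
\end{theorem}

The proof uses no computer and is independent of \cite{BHHPW}. Linear variations of $g_*$ show that the first power of $t$ in (i) and (ii) is optimal as $t\to0$; the numerical constants are not optimised. The closest global result we know is the stability theorem for moment measures of Bonnet and Rubinstein \cite{BR}. It allows much rougher perturbations, in any dimension, and gives an $L^1$-estimate with exponent $\frac12$ and a logarithmic loss.

As an application, $g_*$ can be approximated to any accuracy, but never reached, with polynomials. Here $P$ is the moment hexagon, $u_P$ is its canonical potential, and $u_*=u_P+h_*$ is the symplectic potential of $g_*$ (see Section \ref{prelim}).

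\begin{theorem}\label{apps}
Among the $D_6$-invariant polynomials $h$ of degree at most $N$ with $h(0)=0$ and $u_P+h$ convex, there is a unique minimiser $h_N$ of
\[
\mathcal M(h)=\frac13\int_P\big(x\cdot Dh-\log\det D^2(u_P+h)\big)\,dx .
\]
There is a $\theta\in(0,1)$ such that $\|h_N-h_*+h_*(0)\|_{C^k(P)}\le C_k\theta^N$ for all $k$ and $N$. For large $N$, the potential $u_P+h_N$ defines a smooth K\"ahler metric, and the error bounds of Theorem \ref{global} for this metric are $O(\theta^N)$.

On the other hand, $\det D^2u_*$ is not a rational function of $x$.
\end{theorem}

So $u_*$ is not the sum of a rational function and finitely many terms $c\,\ell\log\ell$ with $\ell$ affine. This falls short of settling Abreu's problem, since algebraic and other closed forms are not excluded. We also do not compute $\theta$.

The paper is organised as follows.
\begin{itemize}
\item Section \ref{prelim} collects the toric identities that we need.
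\item Section \ref{comparison} proves a comparison principle for the area of the torus orbits, and deduces an explicit pointwise bound for $g_*$.
\item Section \ref{stability} proves Theorem \ref{global}. The pointwise bound yields a Poincar\'e inequality which replaces the eigenvalue computation. Legendre duality then lets one linear operator control $\varphi$ from both sides.
\item Section \ref{perturbation} proves Theorem \ref{sharp}, by interpolating against the very small $L^2$-norm of the residual.
\item Section \ref{applications} proves Theorem \ref{apps}.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Toric K\"ahler metrics}

Put $x_3=-x_1-x_2$. The moment polygon of $M$ is $P=\{x\in\mathbb R^2:|x_1|,|x_2|,|x_3|\le1\}$, which has area $3$. The group $D_6$ is generated by $x\mapsto-x$ and the permutations of the $x_i$. Set
\[
\Pi=\prod_{i=1}^3(1-x_i^2),\qquad u_P=\sum_{i=1}^3\sum_\pm(1\pm x_i)\log(1\pm x_i).
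\]
We write $\av f$ for the average of $f$ over $P$, and $D$ for Euclidean differentiation. We also write $X=x\cdot D$ and $p^\perp=(-p_2,p_1)$. The Riemannian Laplacian $\Delta$ is non-negative.

We recall the description of Guillemin \cite{Gui} and Abreu \cite{Abreu}. Invariant K\"ahler metrics in $2\pi c_1(M)$ correspond to $D_6$-invariant functions $u=u_P+h$, modulo constants, with the following properties: $h$ is smooth on $P$, the matrix $G=D^2u$ is positive definite in the interior $P^o$, and $\Pi\det G$ is smooth and positive on $P$. The metric is
\[
g=\tfrac12G_{ij}dx_idx_j+2H^{ij}d\theta_id\theta_j,\qquad H=G^{-1}.
\]
(Our $u$ is twice the potential used in \cite{BHHPW}.) The matrix $H$ is smooth on $P$, and on each edge it annihilates the conormal. The volume form is $dx\,d\theta$.

Put $\Phi=Xu-u$. The map $y=Du(x)$ identifies $P^o$ with the space $\mathbb R^2$ of logarithmic coordinates $y_i=\log|z_i|^2$ on $M$. As a function of $y$, $\Phi$ is the Legendre transform of $u$, and $\omega=\ddb\Phi$. We fix the additive constant in $u$ by requiring that the given Ricci potential is
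\begin{equation}\label{F}
F=\log\det G-\Phi .
\end{equation}
Differentiating the definition of $\Phi$ in $x$ gives
\begin{equation}\label{DPhi}
D\Phi=Gx,\qquad D^2\Phi=G+XG .
\end{equation}

\begin{lemma}\label{basic}
Let $Lf=\tr(HD^2f)-Xf$. Then $\av{e^FLf}=0$ for all $f\in C^2(P)$. Furthermore, $u\ge u(0)$ and $\av{e^F(u-u(0))}\le2\av{e^F}$.
\end{lemma}

\begin{proof}
Since $G$ is a Hessian, $\partial_iH^{ij}=-H^{ij}\partial_i\log\det G=-H^{ij}F_i-x_j$. Hence $e^FLf=\partial_i(e^FH^{ij}f_j)$, and the divergence theorem gives the first claim.

Invariance gives $Du(0)=0$, so convexity gives $u\ge u(0)$ and $\Phi\ge-u(0)$. In the variable $y$ we have $e^Fdx=e^{-\Phi}dy$ and $u-u(0)=y\cdot D_y\Phi-\Phi-u(0)\le y\cdot D_y\Phi$. Finally, $\int(y\cdot D_y\Phi)e^{-\Phi}dy=2\int e^{-\Phi}dy$ by integration by parts.
\end{proof}

\subsection{The Einstein condition}

Objects associated with $g_*$ carry a star, and $u_*$ is normalised by $F_*=0$. On torus-invariant functions, $L_*=-\frac12\Delta_{g_*}=\tr_{\omega_*}\ddb$.

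By \eqref{F}, the solution of \eqref{MA} is $\varphi(y)=\Phi_*(y)-\Phi(y)$. Put $v=u-u_*$, which is smooth on $P$. The definition of the Legendre transform gives
\begin{equation}\label{duality}
\varphi(Du_*(x))\le v(x)\le\varphi(Du(x)).
\end{equation}
So $\varphi$ and $v$ have the same maximum and the same minimum.

Let $\mu_1,\mu_2$ be the eigenvalues of $H_*G$, and define the non-negative functions
\[
R=\sum_i(\mu_i-1-\log\mu_i),\qquad R'=\sum_i(\mu_i^{-1}-1+\log\mu_i).
\]
Then $\dist(g)^2=\av{R+R'}$. Equation \eqref{F} says that $\log(\mu_1\mu_2)=F+Xv-v$. Also $\tr(H_*D^2v)=\sum(\mu_i-1)$ and $\tr(HD^2v)=\sum(1-\mu_i^{-1})$. Therefore
\begin{equation}\label{twoeq}
L_*v+v=F+R,\qquad Lv+v=F-R'.
\end{equation}

\section{Comparison}\label{comparison}

In this section we bound $G_*$ from above. Since $(G_*)_{22}=H_*^{11}/\det H_*$, we need an upper bound for $H_*^{11}$ and a lower bound for the determinant.

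\subsection{A gradient estimate}

The first bound is a gradient estimate of Li-Yau type. A bound of the same kind for general convex bodies is due to Klartag \cite{Kl}.

\begin{lemma}\label{gradient}
We have $H_*^{11}\le\frac12(1-x_1^2)$.
\end{lemma}

\begin{proof}
View $s=x_1$ as a function on $(M,g_*)$, so that $|\nabla s|^2=2H_*^{11}$ and $L_*s=-s$. The Bochner formula gives
\[
L_*|\nabla s|^2=|\nabla^2s|^2-|\nabla s|^2,\qquad L_*s^2=|\nabla s|^2-2s^2 .
\]
Fix $b>1$, and suppose that $|\nabla s|^2+bs^2$ has a maximum at a point where $\nabla s\ne0$. There $\nabla s$ is an eigenvector of $\nabla^2s$ with eigenvalue $-bs$. Since $J\nabla s$ is Killing, $\nabla^2s$ commutes with $J$, and so $|\nabla^2s|^2\ge2b^2s^2$. Thus
\[
0\ge L_*(|\nabla s|^2+bs^2)\ge(b-1)(|\nabla s|^2+2bs^2)>0,
\]
which is absurd. Hence $|\nabla s|^2+bs^2\le b$ everywhere. Now let $b\to1$.
\end{proof}

\subsection{The area of the torus orbits}

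Put $A=\det H_*=e^{-\Phi_*}$. Up to a constant, this is the squared area of the torus orbit over $x$. In dimension two, $A$ determines the metric. Indeed, a symmetric $2\times2$ matrix is determined by its determinant and the relation $H_*D\Phi_*=x$, provided $x\cdot D\Phi_*\neq0$. So, for $x\ne0$,
\begin{equation}\label{recover}
H_*=\frac{x\otimes x+A\,D\Phi_*^\perp\otimes D\Phi_*^\perp}{X\Phi_*},\qquad X\Phi_*=G_*(x,x)>0 .
\end{equation}
By \eqref{DPhi} and \eqref{F},
\begin{equation}\label{trace}
\tr(H_*D^2\Phi_*)=2+X\Phi_* .
\end{equation}
Write $\mathcal C[B]=D^2B(DB^\perp,DB^\perp)$. Substituting \eqref{recover} into \eqref{trace} gives
\begin{equation}\label{Aeq}
A\,(X^2-3X)A+\mathcal C[A]=0 .
\end{equation}
A reduction of the Einstein condition on toric surfaces to an equation of affine sphere type on the polygon was given by Mabuchi \cite{Mab}, and we claim no novelty for the reduction itself. What matters here is that \eqref{Aeq} obeys a comparison principle, although the zeroth order term of \eqref{MA} has the wrong sign for one.

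\begin{proposition}\label{principle}
Let $B$ be the product of $\Pi$ and a smooth positive function on $P$. Suppose that $B$ has a non-degenerate maximum at $0$, and that $\mathcal C[B]<0$ on $P^o\setminus\{0\}$. On this set define $\Lambda=-B\,(X^2-3X)B/\mathcal C[B]$. Then
\[
\inf\Lambda\le A/B\le\sup\Lambda\quad\text{on }P^o.
\]
\end{proposition}

\begin{proof}
Put $\Psi=-\log B$. Then $q=D^2\Psi(D\Psi^\perp,D\Psi^\perp)=-B^{-3}\mathcal C[B]$ is positive away from $0$, and
\[
\Lambda=\frac{(2+X\Psi)X\Psi-D^2\Psi(x,x)}{Bq}.
\]
Taylor expansion shows that $\Lambda$ extends continuously to $0$, with $\Lambda(0)^{-1}=B(0)\det D^2\Psi(0)$.

Fix $a>1$. Since $\Phi_*-\Psi$ is bounded, $\Phi_*-a\Psi$ attains its maximum at some $x_0\in P^o$. There $D\Phi_*=aD\Psi$ and $D^2\Phi_*\le aD^2\Psi$. If $x_0\ne0$, then \eqref{recover} and \eqref{trace} give
\[
(2+aX\Psi)X\Psi\le D^2\Psi(x,x)+a^2Aq\quad\text{at }x_0,
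\]
and so $a^2A(x_0)/B(x_0)\ge\Lambda(x_0)$. If $x_0=0$, the same conclusion follows by taking determinants in $G_*(0)=D^2\Phi_*(0)\le aD^2\Psi(0)$.

We may assume $\inf\Lambda>0$. Since $A/B^a$ is minimal at $x_0$, we obtain $A/B^a\ge a^{-2}(\max B)^{1-a}\inf\Lambda$ everywhere. Letting $a\to1$ proves the lower bound. For the upper bound take $0<a<1$ and a minimum of $\Phi_*-a\Psi$; all the inequalities are then reversed.
\end{proof}

\begin{corollary}\label{pointwise}
We have $A\ge\Pi/12$. If $\tau_i$ is the direction along which $x_i$ is constant and the other two coordinates $x_j,x_k$ change at unit speed, then
\[
G_*(\tau_i,\tau_i)\le\frac6{(1-x_j^2)(1-x_k^2)} .
\]
In addition, $\osc_Pu_*\le17$.
\end{corollary}

\begin{proof}
Take $B=\Pi$. Put $I=\frac12\sum x_i^2$ and $J=x_1^2x_2^2x_3^2$, so that $0\le I\le1$ and $0\le J\le8I^3/27$ on $P$. We have $\Pi=(1-I)^2-J$, and so
\[
(X^2-3X)\Pi=2T,\qquad T=2I+2I^2-9J .
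\]
For $\Psi=-\log\Pi$ we have
\[
D^2\Psi=\sum_i\frac{2(1+x_i^2)}{(1-x_i^2)^2}dx_i^2,\qquad
dx_i(D\Psi^\perp)=\pm\frac{2(x_j-x_k)(1+x_jx_k)}{(1-x_j^2)(1-x_k^2)}.
\]
Hence $\mathcal C[\Pi]=-8\Pi S$, where
\[
S=\sum_i(1+x_i^2)(x_j-x_k)^2(1+x_jx_k)^2
\]
is positive on $P^o\setminus\{0\}$. Substitute $x_jx_k=x_i^2-I$ and $(x_j-x_k)^2=4I-3x_i^2$, and use the power sums $\sum x_i^4=2I^2$, $\sum x_i^6=2I^3+3J$, $\sum x_i^8=2I^4+8IJ$. This gives
\[
S=6I-6I^2+4I^3+(6I-27)J,\qquad 3T-S=12I^2-4I^3-6IJ\ge0 .
\]
Thus $\Lambda=T/(4S)\ge1/12$, and Proposition \ref{principle} gives $A\geq\Pi/12$. The second claim now follows from Lemma \ref{gradient}, the identity $G_*(\tau_1,\tau_1)=H_*^{11}/A$, and symmetry.

The maximum of $u_*$ is attained at the vertices. Along the segment $(x_1,x_2,x_3)=(0,s,-s)$ we have $G_*(\tau_i,\tau_i)\le6/(1-s^2)$ for $i=2,3$. Since $\tau_1=\pm\tau_2\pm\tau_3$, we get $G_*(\tau_1,\tau_1)\le24/(1-s^2)$. Taylor's formula gives $\osc u_*\le\int_0^124(1+s)^{-1}ds<17$.
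\end{proof}

\section{Stability}\label{stability}

In this section we prove Theorem \ref{global}. So $\av{e^F}=1$, and we write
\[
\dist=\dist(g),\qquad V=\inf_{c\in\mathbb R}\av{|v-c|}.
\]
We will often use $\eps\le e^\eps-1\le t$.

\subsection{A Poincar\'e inequality}

\begin{lemma}\label{poincare}
We have $V\le6.5\,\dist+12\,\dist^2$.
\end{lemma}

\begin{proof}
Let $m=\max_i|\mu_i-1|$, so that $|D^2v(\xi,\xi)|\le m\,G_*(\xi,\xi)$ for all $\xi$. Use the coordinates $x_1$ and $s=\frac12(x_2-x_3)$, and put $b_\pm=1\pm\frac12|x_1|$. The chords of $P$ on which $x_1$ is constant are given by $|s|\le b_-$. Corollary \ref{pointwise} gives
\[
|v_{ss}|\le\frac{6m}{(b_-^2-s^2)(b_+^2-s^2)} .
\]
By invariance, $v$ is even in $s$, and $\gamma(x_1)=v|_{s=0}$ is even in $x_1$. Taylor's formula on each chord gives
\[
\av{|v-\gamma(x_1)|}\le\av{\tfrac12(b_--|s|)^2|v_{ss}|}\le\av{Wm},\qquad W=\frac3{(1+|s|/b_-)^2}.
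\]
Here we used $b_+^2-s^2\ge1-(s/b_-)^2$. Note that $W\le3$ and $\av{W^2}=9\int_0^1(1+\sigma)^{-4}d\sigma=21/8$.

Next we compare $\gamma$ with a constant. By symmetry, $\av{|v-\gamma(x_2)|}\le\av{Wm}$ too, so $\av{|\gamma(x_1)-\gamma(x_2)|}\le2\av{Wm}$. Under the uniform probability measure on $P$, the pair $(|x_1|,|x_2|)$ has density $\frac23(1+\mathbf 1_{a+a'\le1})$ at $(a,a')\in[0,1]^2$. Its marginals have density $\frac23(2-a)$. The joint density is at least $\frac23$ times the product of the marginals, because $(2-a)(2-a')\le4$ always, and $(2-a)(2-a')\le\frac94$ when $a+a'>1$. With $c=\av{\gamma(x_1)}$, Jensen's inequality therefore gives
\[
\tfrac23\av{|\gamma(x_1)-c|}\le\av{|\gamma(x_1)-\gamma(x_2)|}\le2\av{Wm}.
\]
Hence $V\le4\av{Wm}$.

Finally, if $\delta=|\mu^{1/2}-\mu^{-1/2}|$, then $|\mu-1|=\delta\mu^{1/2}\le\delta+\delta^2$. So $m\le(R+R')^{1/2}+(R+R')$. By Cauchy-Schwarz, $V\le4\sqrt{21/8}\,\dist+12\,\dist^2$.
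\end{proof}

\subsection{The energy estimate}

Apply Lemma \ref{basic} to the two equations in \eqref{twoeq}. This gives $\av R=\av{v-F}$ and $\av{e^FR'}=\av{e^F(F-v)}$. Adding, and using $\av{e^F}=1$, we find for every constant $c$ that
\begin{equation}\label{energy}
\av R+\av{e^FR'}=\av{(v-c-F)(1-e^F)}.
\end{equation}
The term $\av R$ is the K-energy of $g$ relative to $g_*$, in the toric form due to Donaldson \cite{Don}.

\begin{proof}[Proof of Theorem \ref{global}(i)]
The right side of \eqref{energy} is at most $(e^\eps-1)(V+\eps)$, and the left side is at least $e^{-\eps}\dist^2$. Thus
\begin{equation}\label{dV}
\dist^2\le t(V+t).
\end{equation}
Lemma \ref{basic}, applied to $u$ and $u_*$, gives the a priori bound
\begin{equation}\label{apriori}
V\le\av{u-u(0)}+\av{u_*-u_*(0)}\le2e^\eps+2\le4+2t.
\end{equation}
If $t\ge0.03$, these give $\dist^2\le t(4+3t)\le144t^2$ and $V\le136t$.

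If $t\le0.03$, they give $\dist\le0.351$. Lemma \ref{poincare} then yields $V\le11\dist$, so $\dist^2\le11t\dist+t^2$ by \eqref{dV}. Hence $\dist\le11.1t$. In both cases
\begin{equation}\label{Vbound}
\dist\le12t,\qquad V\le136t.\qedhere
\end{equation}
\end{proof}

\subsection{The uniform estimate}

Lemma \ref{heat}, with $\kappa=a=1$ and $s=\frac32$, shows for invariant $f$ that
\begin{equation}\label{mean}
L_*f+f\ge-\eps\quad\Longrightarrow\quad\max f\le20\av{f_+}+3.5\,\eps,
\end{equation}
where the average is taken with respect to the volume of $g_*$. We apply this to $v$ in action-angle coordinates, and to $-\varphi$ in complex coordinates.

\begin{proof}[Proof of Theorem \ref{global}(ii)]
By \eqref{duality} it is enough to bound $v$. Jensen's inequality gives $\av F\le0$. So, by \eqref{energy} and \eqref{apriori},
\[
-\eps\le\av v=\av F+\av R\le(e^\eps-1)(2e^\eps+2+\eps)\le4t .
\]
Also $\av{(v-\av v)_+}=\frac12\av{|v-\av v|}\le V$. Hence $\av{v_+}\le140t$ by \eqref{Vbound}. Now \eqref{twoeq} and \eqref{mean} give
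\[
\max v\le2804\,t .
\]

Put $\psi=-\varphi$ and $\psi_0=\max\psi=-\min v$. Let $\lambda_1,\lambda_2$ be the eigenvalues of $\omega$ with respect to $\omega_*$. By \eqref{MA} we have $\lambda_1\lambda_2=e^{-\psi-F}$, so
\[
L_*\psi=\lambda_1+\lambda_2-2\ge\log(\lambda_1\lambda_2)\ge-\psi-\eps .
\]
Thus \eqref{mean} applies to $\psi$ as well. Since $e^{-\psi}\omega_*^2=e^F\omega^2$, we have $\av{e^{-\psi}}=1$, and in particular $\psi_0\ge0$. Using the inequality $z\le(1+z)(1-e^{-z})$ for $z\ge0$, and then \eqref{duality}, we get
\[
\frac{\av{\psi_+}}{1+\psi_0}\le\av{(1-e^{-\psi})_+}=\av{(e^{-\psi}-1)_+}\le\av{(e^v-1)_+}.
\]
If $t\le10^{-4}$, then $v\le0.2804$, so the last average is at most $1.16\av{v_+}\le163t$. Then \eqref{mean} gives $\psi_0\le3260t(1+\psi_0)+3.5t$, and hence $\psi_0\le5000t$.

If $t\ge10^{-4}$, we use Lemma \ref{basic} to get $v(0)\ge\av v-2e^\eps\ge-2-3t$. By Corollary \ref{pointwise},
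\[
\min v\ge u(0)-\max u_*=v(0)-\osc u_*\ge-19-3t\ge-2\times10^5t.\qedhere
\]
\end{proof}

\subsection{The pointwise estimate}

We use the Chern-Lu inequality \cite{Lu}; see \cite{Rub} for its use in second order estimates. Bisectional curvatures are normalised so that $\Ric_{i\bar i}=\sum_jR_{i\bar ij\bar j}$ in a unitary frame.

\begin{proof}[Proof of Theorem \ref{global}(iii)]
Label the two forms $\omega'$ and $\omega''=\omega'+\ddb\chi$, so that $K$ bounds the curvature of $\omega''$. Then $\chi=\pm\varphi$ and $|\chi|\le5000t$. Let $\Box=\tr_{\omega'}\ddb$. Let $\lambda_1,\lambda_2$ now be the eigenvalues of $\omega''$ with respect to $\omega'$, and put $w=\lambda_1+\lambda_2$. By \eqref{MA}, the function $z=\log(\lambda_1\lambda_2)$ satisfies $|z|\le\sigma:=5001t$.

Let $r_i'$ and $r_i''$ be the Ricci curvatures of the two metrics in the eigendirections. Both lie in $[1-\rho,1+\rho]$, and one of them equals $1$. The Chern-Lu inequalities, and the definition of the Ricci form, give
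\begin{gather*}
\Box\log w\ge-Kw,\qquad
\Box w\ge\sum_i(r_i'\lambda_i-r_i''\lambda_i^2)+R''_{1\bar12\bar2}(\lambda_1-\lambda_2)^2,\\
\Box z=\sum_i(r_i'-r_i''\lambda_i).
\end{gather*}

Since $\Box\chi=w-2$, we have $w\le200/99$ at a maximum of $\log w+100K\chi$. As $100K\osc\chi\le0.01$, it follows that $w\le2.041$ everywhere. Together with $|z|\le\sigma<10^{-4}$, this gives $\frac45\le\lambda_i\le\frac54$.

Now put $f=w-2-z=\sum(\lambda_i-1-\log\lambda_i)$ and $q=\sum(\lambda_i-1)^2$. The bound $\lambda_i\le\frac54$ gives $q\le\frac52f$. We compute
\begin{align*}
\Box f&\ge\sum_i(\lambda_i-1)(r_i'-r_i''\lambda_i)-2Kq
\ge-(1+2K)q-\tfrac54\rho\sum_i|\lambda_i-1|\\
&\ge-4Kq-\rho^2\ge-10Kf-\rho^2 .
\end{align*}
With respect to $\omega'$, the functions $w-2$ and $e^z-1$ have average zero. So the average of $f$ equals that of $e^z-1-z$, which is at most $0.51\sigma^2$. Apply Lemma \ref{heat} with $\kappa=0.9$, $a=10K$ and $s=1/(5K)$. Since $Z(\kappa s)\le247K^2$, we get
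\[
f\le931K^2\sigma^2+0.64\rho^2,\qquad|\lambda_i-1|\le49K\sigma+1.3\rho .
\]
As $|\lambda_i^{-1}-1|\le\frac54|\lambda_i-1|$, this proves the estimate for either labelling.

For the last assertion, take $K$ to be a curvature bound for the fixed metric $g_*$. Since $|\tr_\omega\ddb F|\le2\rho$, Lemma \ref{heat} gives $\eps\le\osc F\le C\rho$.
\end{proof}

\section{Perturbation}\label{perturbation}

In this section $g$ is the metric of \cite{BHHPW}, and unmarked norms are those of $L^2(M,g)$. Put $n_j=\|\nabla^j\varphi\|$. The constants $\alpha,\beta,r,K_1,\dots,K_4$ and the estimates quoted from \cite{BHHPW} are stated in Appendix \ref{data}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Expanding \eqref{MA} gives
\begin{equation}\label{linear}
\tfrac12\Delta\varphi-\varphi=\E+Q,\qquad Q=\mathscr N(\varphi)-\E\varphi,
\end{equation}
where $\mathscr N(\varphi)=(\ddb\varphi)^2/\omega^2-e^F(e^{-\varphi}-1+\varphi)$. By \eqref{sob}, we have $|\varphi|,|\nabla^2\varphi|\le100r$ pointwise. Hence
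\[
\|Q\|\le10^{-15}(n_0+n_2),\qquad\|Q\|_{H^3}\le200r^2+100\alpha r\le10^{-33}.
\]

\emph{Step 1: low derivatives.} Each invariant eigenvalue $\lambda$ of $\Delta$ is either $0$ or larger than $6$. So $|\frac12\lambda-1|\ge\max(1,\lambda/3)$. With $f=\E+Q$, equation \eqref{linear} gives $n_0\le\|f\|$ and $\|\Delta\varphi\|\le3\|f\|$. Integration by parts gives $n_1^2\le3\|f\|^2$. Since $\Ric(g)>0$, the Bochner formula gives $n_2\le\|\Delta\varphi\|$.

The volume of $M$ is $12\pi^2$, so $\|f\|\le\sqrt{12}\,\pi\beta+4\times10^{-15}\|f\|$. Thus $\|f\|\le2.3\times10^{-35}$, and
\[
n_0\le2.3\times10^{-35},\qquad n_1\le4\times10^{-35},\qquad n_2\le6.9\times10^{-35}.
\]
This proves the $H^2$-bound.

\emph{Step 2: interpolation.} In dimension four, $|\Delta T|\le2|\nabla^2T|$ for every tensor $T$. So integration by parts gives $n_k^2\le2n_{k-1}n_{k+1}$. The cases $k=3,4$ imply $n_3^3\le8n_2^2n_5$ and $n_4^3\le8n_2n_5^2$. With $s=\max\{1,n_5/(3.4\times10^{-27})\}$, we obtain
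\[
n_3\le5.1\times10^{-32}s^{1/3},\qquad n_4\le1.9\times10^{-29}s^{2/3}.
\]

\emph{Step 3: the top derivative.} Integration by parts gives
\[
n_5^2=\|\Delta\nabla^3\varphi\|^2+\big([\Delta,\nabla]\nabla^3\varphi,\nabla^4\varphi\big)_{L^2}.
\]
By \eqref{comm} with $k=3$,
\[
\big|n_5^2-\|\Delta\nabla^3\varphi\|^2\big|\le290n_4^2+334n_3n_4\le580n_3n_5+334n_3n_4 .
\]
If non-negative numbers satisfy $|a^2-b^2|\le ca+d^2$, then $|a-b|\le c+d$. Therefore
\[
\big|n_5-\|\Delta\nabla^3\varphi\|\big|\le580n_3+\sqrt{334n_3n_4}\le4.8\times10^{-29}s .
\]
Next,
\[
\Delta\nabla^3\varphi-\nabla^3\Delta\varphi=[\Delta,\nabla]\nabla^2\varphi+\nabla[\Delta,\nabla]\nabla\varphi+\nabla^2[\Delta,\nabla]\varphi .
\]
By \eqref{comm}, the norm of this tensor is at most
\[
(44K_2+K_1)n_3+44K_3n_2+8K_4n_1\le2.4\times10^{-29}s .
\]
Finally, \eqref{linear} gives $\|\nabla^3\Delta\varphi-2\nabla^3\E\|\le2n_3+2\|Q\|_{H^3}\le2\times10^{-31}s$. Altogether,
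\[
\big|n_5-2\|\nabla^3\E\|\big|\le7.3\times10^{-29}s .
\]
If $s>1$, this gives $3.4\times10^{-27}s\le2\alpha+7.3\times10^{-29}s$, which is false. So $s=1$. Since $n_0+\dots+n_4\le2\times10^{-29}$, the theorem follows.
\end{proof}

\section{Applications}\label{applications}

\subsection{Approximation to any accuracy}

We use two classical facts about polynomials on the convex body $P$. By Markov's inequality \cite{Wil}, a polynomial $q$ of degree at most $N$ satisfies $\|Dq\|_{C^0}\le CN^2\|q\|_{C^0}$. By the Bernstein-Walsh-Siciak theorem \cite{Sic}, a function that is real analytic near $P$ can be approximated uniformly by such polynomials at a geometric rate in $N$. Markov's inequality and a telescoping sum give the same in every $C^k$, with a rate independent of $k$.

\begin{proof}[Proof of Theorem \ref{apps}, first part]
First we check that $h_*$ is analytic near $P$. By elliptic regularity, $g_*$ is real analytic in each toric chart $\mathbb C^2$. It has an invariant potential $f(s_1,s_2)$ there, analytic in $s_i=|z_i|^2$. The affine functions defining the two adjacent edges are $\ell_i=s_i\partial_if$. Positivity of the metric shows that $\partial_if>0$, and that $s\mapsto\ell$ is a local analytic diffeomorphism, also where $s_i=0$. Up to an affine function,
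\[
u_*-\sum\ell_i\log\ell_i=-\sum\ell_i\log\partial_if-f ,
\]
which is analytic in $\ell$, as required.

Lemma \ref{basic} gives $\av{Xv}=\av{\tr(H_*D^2v)}$. Hence
\[
\mathcal M(h)-\mathcal M(h_*)=\av R,
\]
where $R$ is formed from $u=u_P+h$ and may be infinite. This is lower semicontinuous and strictly convex on the admissible polynomials, and it is finite at $h=0$. Its sublevel sets are bounded, since $R\ge\frac12\tr(H_*G)-2\log2$. So $h_N$ exists and is unique.

Choose polynomials $p_N$ with $\|p_N-h_*+h_*(0)\|_{C^k}\le C_k\theta_0^N$, where $\theta_0<1$. We may take them invariant, with $p_N(0)=0$. Since $H_*$ is bounded, $p_N$ is admissible for large $N$, and $\mathcal M(p_N)-\mathcal M(h_*)\le C\theta_0^{2N}$. So $\av R\le C\theta_0^{2N}$ for $h_N$ too. Now $|\mu_i-1|\le C(R^{1/2}+R)$ and $|G_*|\le C/\Pi$. It follows that
\[
\av{\Pi\,|D^2(h_N-p_N)|}\le C\theta_0^N .
\]
By Markov's inequality, a polynomial $q$ of degree at most $N$ satisfies $|q|\ge\frac12\|q\|_{C^0}$ on some disc in $P$ whose radius, and whose distance from $\partial P$, are at least $cN^{-2}$. On this disc $\Pi\ge cN^{-4}$, so $\|q\|_{C^0}\le CN^8\av{\Pi|q|}$. Applying Markov's inequality again, we get $\|h_N-p_N\|_{C^k}\le C_kN^{8+2k}\theta_0^N$. This proves the convergence, for any $\theta\in(\theta_0,1)$.

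In particular $\mu_i\to1$ uniformly, so $u_P+h_N$ defines a smooth metric for large $N$. These metrics converge smoothly to $g_*$ at the rate $\theta^N$. Hence $K$ is bounded, and $t$ and $\rho$ are $O(\theta^N)$.
\end{proof}

\subsection{Non-rationality}

\begin{proof}[Proof of Theorem \ref{apps}, second part]
Suppose that $A=1/\det D^2u_*$ is rational. Then $G_*$ is rational by \eqref{recover}, and \eqref{DPhi} gives
\begin{equation}\label{ray}
\frac d{d\tau}\big(\tau\,G_*(\tau x)\big)=-(D^2\log A)(\tau x).
\end{equation}
So the right side has no residues in $\tau$, for generic $x\in\mathbb C^2$.

Let $\Gamma\subset\mathbb C^2$ be an irreducible curve along which $A$ has order $c\ne0$. Since $A$ is analytic and non-zero near $0$, the curve $\Gamma$ misses the origin. Near a generic point it therefore has the form $\{n=1\}$, with $n$ holomorphic and homogeneous of degree one, and $\log A-c\log(1-n)$ is holomorphic. Up to holomorphic terms, the right side of \eqref{ray} is
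\[
c\left(\frac{D^2n(x)}{\tau(1-\tau n(x))}+\frac{Dn(x)\otimes Dn(x)}{(1-\tau n(x))^2}\right).
\]
Its residue is $-c\,D^2n(x)$. Hence $n$ is linear, and
\[
A=A(0)\prod_a(1-n_a\cdot x)^{c_a}
\]
for distinct $n_a\in\mathbb C^2\setminus\{0\}$ and non-zero integers $c_a$.

The rotations in $D_6$ act freely on $\mathbb C^2\setminus\{0\}$ and preserve $A$. So the degree $N=\sum c_a$ is divisible by $6$. The right side of \eqref{ray} is $O(\tau^{-2})$ at infinity, so $G_*(\tau x)=O(\tau^{-1})$, which gives $N\ge2$. Thus $N\ge6$.

Let $A_N$ be the leading homogeneous part of $A$. The first term of \eqref{Aeq} has degree at most $2N$, whereas $\mathcal C[A_N]$ is homogeneous of degree $3N-4>2N$. So $\mathcal C[A_N]=0$. Write locally $A_N=m^N$, with $m$ homogeneous of degree one. Then $D^2m=\kappa\,x^\perp\otimes x^\perp$ for some function $\kappa$, and $\mathcal C[A_N]=(Nm^{N-1})^3\kappa m^2$. Hence $\kappa=0$, and $A_N$ is a power of a linear form. Its zero set is then a $D_6$-invariant line in $\mathbb C^2$. No such line exists.
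\end{proof}

\appendix

\section{Elementary Heat Kernel Estimates}

Let $(M,g)$ be a closed four-manifold with $\Ric\ge\kappa g$, where $\kappa>0$. Put $\Box=-\frac12\Delta$, and let $k_s$ be the kernel of $e^{s\Box}$ with respect to the volume normalised to have mass one. The comparison theorem of B\'erard and Gallot (see \cite[Chapter V]{Ber}) bounds $k_s(p,p)$ by the heat trace of the round four-sphere with $\Ric=\kappa g$. That is,
\[
k_s(p,p)\le Z(\kappa s),\qquad Z(s)=\sum_{j\ge0}\frac{(j+1)(j+2)(2j+3)}6\,e^{-sj(j+3)/6}.
\]
By the eigenfunction expansion and Cauchy-Schwarz, $|k_s(p,p')-1|\le Z(\kappa s)-1$ for all $p,p'$.

\begin{lemma}\label{heat}
If $\Box f\ge-af-b$ with $a>0$ and $b\ge0$, then for all $s>0$,
\[
\max f\le e^{as}Z(\kappa s)\frac1{\operatorname{vol}(M)}\int_Mf_+\,dV+\frac ba(e^{as}-1).
\]
Every smooth $f$ satisfies $\osc f\le C\kappa^{-1}\|\Box f\|_{C^0}$, with $C$ absolute. Finally, $Z(\frac32)\le4.4$, and $Z(s)\le8s^{-2}$ for $s\le\frac15$.
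\end{lemma}

\begin{proof}
The first claim follows by integrating $\frac d{ds}(e^{as}e^{s\Box}f)\ge-be^{as}$. For the second, $f$ differs from its average by $-\int_0^\infty e^{s\Box}\Box f\,ds$, and the integrand is bounded by $\min\{1,Z(\kappa s)-1\}\|\Box f\|_{C^0}$.

We have $Z(\frac32)=1+5e^{-1}+14e^{-5/2}+30e^{-9/2}+55e^{-7}+\dots<4.4$. With $\nu=j+\frac32$, the $j$th term of $Z(s)$ is at most $\frac13e^{3s/8}\nu^3e^{-s\nu^2/6}$. A unimodal sum is bounded by the integral plus the largest value, so
\[
Z(s)\le\tfrac13e^{3s/8}\big(18s^{-2}+27e^{-3/2}s^{-3/2}\big)\le8s^{-2}\quad\text{for }s\le\tfrac15.\qedhere
\]
\end{proof}

\section{The Data}\label{data}

The following results of \cite{BHHPW} concern the metric $g$ constructed there. They are used only for Theorem \ref{sharp}. The numbers are taken from \cite[Appendix C]{BHHPW}, in some cases rounded outwards.

\begin{center}
\begin{tabular}{l|l}
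$\|\varphi\|_{H^5}\le r$ & $r=1.7113\times10^{-18}$\\
$\|\E\|_{H^3}\le\alpha$ & $\alpha=1.634476\times10^{-27}$\\
$\|\E\|_{C^0}\le\beta$ & $\beta=2.110667\times10^{-36}$\\
first non-zero invariant eigenvalue of $\Delta$ & at least $6.2366$\\
$0.99g\le\Ric$ and $|\Ric|\le K_1$ & $K_1=4.09$\\
$|\Riem|\le K_2$ & $K_2=10.33$\\
$|\nabla\Riem|\le K_3$ & $K_3=27.8$\\
$|\nabla^2\Riem|\le K_4$ & $K_4=93.2$
\end{tabular}
\end{center}

The bound $\beta$ is recorded there through the spectral gap of the linearised operator. That gap is certified as $1-\beta$, by subtracting the bound for $\|\E\|_{C^0}$ from $1$ at the end of \cite[Section 3.4]{BHHPW}.

With the constants generously rounded up, \cite[Appendices B.1 and B.3]{BHHPW} give
\begin{equation}\label{sob}
\|T\|_{C^0}\le100\|T\|_{H^3},\qquad\|ff'\|_{H^3}\le100\|f\|_{H^3}\|f'\|_{H^3},\qquad\|\mathscr N(\varphi)\|_{H^3}\le200r^2,
\end{equation}
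for tensors $T$ and functions $f,f'$. For a $(0,k)$-tensor $T$ and a function $f$, the commutator estimates of \cite[Appendix B.2]{BHHPW} read
\begin{equation}\label{comm}
\begin{aligned}
|[\Delta,\nabla]T|&\le4(2k+1)K_2|\nabla T|+4kK_3|T|,\\
|\nabla[\Delta,\nabla]\nabla f|&\le24K_2|\nabla^3f|+28K_3|\nabla^2f|+4K_4|\nabla f|,\\
|\nabla^2[\Delta,\nabla]f|&\le K_1|\nabla^3f|+8K_3|\nabla^2f|+4K_4|\nabla f| .
\end{aligned}
\end{equation}

\end{document}
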